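\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Jacobians and threefolds of small $p$-rank]{Jacobians in isogeny classes of abelian threefolds of small $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which isogeny classes of abelian threefolds over a finite field $\F_q$ of characteristic $p$ contain a Jacobian. We show that every class with Newton slopes $1/3$, $2/3$ does, provided that $p=2$ or $q\ge(18p-20)^2$. For $p=2$ the curve can be chosen hyperelliptic, as conjectured by Borodin and May. We also obtain results in $p$-rank $1$, for instance that all simple classes of $2$-rank $1$ over $\F_{2^n}$, $n\ge 8$, contain a Jacobian. The main point is that Serre's obstruction is not constant along a pencil of isogenous, absolutely simple threefolds.
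\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a power $q=p^n$, and let $k=\F_q$. By a \emph{Jacobian} we mean the Jacobian of a smooth, projective, geometrically connected curve over $k$. Isogenies are defined over $k$ unless we say otherwise.

To ask which isogeny classes contain a Jacobian is to ask which Weil polynomials occur in zeta functions of curves. For abelian surfaces, Howe, Nart and Ritzenthaler \cite{HNR} gave the complete answer. For threefolds the problem is open, and there is a difficulty which has no counterpart in genus $2$. A geometrically indecomposable principally polarized threefold over $k$ becomes a Jacobian over $\ol k$, but over $k$ it may only be the quadratic twist of one. This is \emph{Serre's obstruction} \cite{Serre}.

A threefold of $p$-rank $0$ is either supersingular or has Newton slopes $1/3$, $2/3$. Our first result concerns the second case. We will often refer to the condition
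\begin{equation}\label{large}
q\ \ge\ (18p-20)^2 .
\end{equation}
We prove (see Section~\ref{sec:prk0}):

\begin{thm}\label{thm0}
Let $A$ be an abelian threefold over $k$ with slopes $1/3$, $2/3$.
\begin{enumerate}
\item If $p=2$, then $A$ is isogenous to the Jacobian of a hyperelliptic curve.
\item If $p$ is odd and \eqref{large} holds, then $A$ is isogenous to a Jacobian.
\end{enumerate}
In particular, if $n\ge7$, then $A$ is isogenous to a Jacobian for every $p$.
\end{thm}

Part (1) is Conjecture 3.5 of Borodin and May \cite{BM}. Condition \eqref{large} fails for only finitely many fields with $n\ge3$. For odd $p$ it holds in the following cases:
\[
\begin{array}{c|c|c|c|c|c}
n & 3 & 4 & 5 & 6 & \ge7\\ \hline
p & \ge331 & \ge17 & \ge7 & \ge5 & \ge3
\end{array}
\]
It never holds for $n\le2$, so in odd characteristic we leave the fields $\F_p$ and $\F_{p^2}$ open.

The closest earlier result is due to Nart and Ritzenthaler \cite{NR}, who determined the supersingular classes containing a Jacobian in characteristic $2$. They found that for $n>6$ their answer is invariant under quadratic twist, and asked whether the same happens for non-supersingular threefolds and in other characteristics. Theorem~\ref{thm0} answers this for the slopes $1/3$, $2/3$, with the same bound on $n$. Together with \cite{NR}, it also determines the zeta functions of all curves of genus $3$ and $2$-rank $0$ over every field $\F_{2^n}$.

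Now let $A$ be a simple threefold of $p$-rank $1$, with Frobenius endomorphism $\pi$. Then $K=\Q(\pi)$ is a sextic CM field. Let $K^+$ be its totally real cubic subfield, and let
\[
t^3+a_1t^2+a_2t+a_3\in\Z[t]
\]
be the minimal polynomial of $\pi+q/\pi$. In Section~\ref{sec:prk1} we show:

\begin{thm}\label{thm1}
Assume \eqref{large}. A simple abelian threefold of $p$-rank $1$ over $k$ is isogenous to a Jacobian in each of the following cases:
\begin{enumerate}
\item $p=2$;
\item $n$ is odd, and $K/K^+$ is ramified at some finite prime not dividing $p$;
\item $n$ is even, and $a_1t^2+(a_2/\sqrt q)\,t+a_3/q\in\Z[t]$ has no root modulo $p$.
\end{enumerate}
\end{thm}

The ramification condition in (2) is mild. It holds as soon as some prime $\ell\neq p$ divides the integer
\[
N_{K^+/\Q}\bigl((\pi-q/\pi)^2\bigr)=(a_3+4qa_1)^2-4q(a_2+4q)^2
\]
to an odd power.

For an individual threefold, Serre's obstruction can be expressed through a Siegel modular form of weight $18$; see Lachaud, Ritzenthaler and Zykin \cite{LRZ} and Meagher \cite{Meagher}. We never evaluate it. We use instead that an isogeny class of small $p$-rank can contain a whole projective line of principally polarized varieties. Such families go back to Oort \cite{Oort} and Moret-Bailly \cite{MB}. Along the line, the obstruction is described by a double cover. If this cover were split, we would obtain a non-isotrivial family of smooth curves over $\mathbb P^1$, and a theorem of Szpiro excludes this. The Weil bound then produces a rational point on the cover. The outcome is the following statement (Corollary~\ref{cor_points}).

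\begin{thm}\label{thm2}
Let $B$ be an absolutely simple abelian threefold over $k$ which has a polarization with kernel $\alpha_p\times\alpha_p$. If \eqref{large} holds, then $B$ is isogenous to a Jacobian. If $q\ge(18p-18)^2$, then $B$ is isogenous to the Jacobian of a smooth plane quartic.
\end{thm}

The sections are arranged as follows. Section~\ref{sec:prelim} contains the known facts about isogeny classes and the Torelli morphism that we use. In Section~\ref{sec:pencil} we construct the pencil and compute the degree of its Hodge bundle. In Section~\ref{sec:cover} we show that the double cover is geometrically integral and determine its arithmetic genus. Sections~\ref{sec:prk0} and~\ref{sec:prk1} produce the required polarizations in $p$-rank $0$ and $1$, respectively.

\section{Preliminaries about isogeny classes and the Torelli morphism}\label{sec:prelim}

Everything in this section is known.

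\subsection{Notation}

Let $W=W(k)$, with Frobenius automorphism $\sigma$. For a principally polarized abelian variety $(A,\lambda)$ over $k$, we denote by $M$ its covariant Dieudonn\'e module, and put $N=M[1/p]$. The polarization gives an alternating form on $N$ with
\[
\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma .
\]
A \emph{Dieudonn\'e lattice} is a $W$-lattice stable under $F$ and $V$. We write $L^\vee$ for the dual of a lattice $L$, so $M^\vee=M$. The $a$-number of $A$ is
\[
a(A)=\dim_k M/(FM+VM)=\dim_k M^+/M,\qquad M^+:=F^{-1}M\cap V^{-1}M .
\]

\begin{defn}
A Dieudonn\'e lattice $L$ is \emph{of type $\alpha$} if $L\subset L^\vee$, and $L^\vee/L$ has length $2$ and is killed by $F$ and $V$.
\end{defn}

\subsection{Results about isogeny classes}\label{sub:isog}

We use the usual description of isogenies by lattices; see \cite{Waterhouse} and \cite[\S23]{Mumford}. Suppose we are given a Dieudonn\'e lattice $L\subset N$ and Galois stable lattices $L_\ell\subset V_\ell A$, $\ell\ne p$, with $L_\ell=T_\ell A$ for almost all $\ell$. These are the Dieudonn\'e module and the Tate modules of an abelian variety $B$ isogenous to $A$.

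Let $\beta\in\End^0(A)$ be fixed by the Rosati involution and totally positive, and take duals with respect to the forms attached to $\lambda\beta$. If all $L_\ell$ are self-dual and $L\subset L^\vee$, then $\lambda\beta$ induces a polarization of $B$ whose kernel has Dieudonn\'e module $L^\vee/L$. It is principal if $L=L^\vee$, and has kernel $\alpha_p\times\alpha_p$ if $L$ is of type $\alpha$. Outside Subsection~\ref{sub:odd} we always take $\beta=1$ and $L_\ell=T_\ell A$.

\begin{prop}\label{howe}
Let $A$ be an abelian threefold over $k$ which has slopes $1/3$, $2/3$, or which is simple of $p$-rank $1$. Then $A$ is absolutely simple, and is isogenous to a principally polarized threefold.
\end{prop}

\begin{proof}
If $A_{\ol k}$ is not simple, then it has an elliptic isogeny factor. In the first case the slopes exclude this. In the second case the Weil polynomial of $A$ is a power of an irreducible polynomial over every finite extension of $k$. So $A_{\ol k}$ would be isogenous to the cube of an elliptic curve, and would have $p$-rank $0$ or $3$.

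The last assertion is a theorem of Howe \cite{Howe}: every simple abelian variety of odd dimension over a finite field is isogenous to a principally polarized one.
\end{proof}

\subsection{Results about curves}

Let $\tau\colon\mathcal M_3\to\mathcal A_3$ be the Torelli morphism of moduli stacks over $k$. Both stacks are smooth of dimension $6$. Let $f\colon\mathcal C\to\mathcal M_3$ be the universal curve, let $\mathbb E=f_*\omega_f$ be the Hodge bundle, and let
\[
m\colon\Sym^2\mathbb E\longrightarrow f_*\omega_f^{\otimes2}
\]
be the multiplication map. Its source and its target have rank $6$.

\begin{prop}\label{torelli}
\begin{enumerate}
\item The morphism $\tau$ is representable and separated. Its fiber over an indecomposable principally polarized threefold over an algebraically closed field is non-empty. It has one point if the corresponding curve is hyperelliptic, and two points otherwise.
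\item The cotangent map of $\tau$ is $m$. The section $\det m$ vanishes exactly at the hyperelliptic curves, and $\tau$ is \'etale elsewhere.
\item The morphism $\tau$ is flat.
\item $\det m$ is a section of $(\det\mathbb E)^{\otimes9}$.
\end{enumerate}
\end{prop}

\begin{proof}
The fibers in (1) are non-empty by Oort and Ueno \cite{OU}. The rest of (1) follows from the separatedness of $\mathcal M_3$ and the precise form of Torelli's theorem in \cite{Serre}. The latter says that an isomorphism of polarized Jacobians is, up to sign, induced by an isomorphism of curves. In the hyperelliptic case each sign is realized by a unique isomorphism; otherwise both the sign and the isomorphism are unique.

For the cotangent map in (2) see \cite{OS}. The kernel of $m$ consists of the conics containing the canonical image, which gives the second assertion. Part (3) holds because $\tau$ is a quasi-finite morphism between smooth stacks of the same dimension. Finally, $\det\Sym^2\mathbb E\cong(\det\mathbb E)^{\otimes4}$, and $\det f_*\omega_f^{\otimes2}\cong(\det\mathbb E)^{\otimes13}$ by Mumford \cite[Theorem 5.10]{Mumford2}.
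\end{proof}

\begin{thm}[Szpiro \cite{Szpiro}]\label{szpiro}
Over an algebraically closed field of any characteristic, every smooth proper family of curves of genus $\ge2$ over $\mathbb P^1$ is isotrivial. In particular, its Hodge bundle has degree $0$.
\end{thm}

We also need a classical property of the canonical theta characteristic in characteristic $2$.

\begin{lm}\label{char2}
Let $p=2$, and let $(A,\lambda)$ be an absolutely simple principally polarized threefold over $k$ with $a(A)\ge2$. Then $A$ is the Jacobian of a hyperelliptic curve over $k$.
\end{lm}

\begin{proof}
Over $\ol k$, the threefold is the Jacobian of a curve $C$. The $a$-number is the dimension of the kernel of the Cartier operator on $H^0(C,\Omega^1_C)$, so $C$ has two linearly independent regular exact differentials $dx$ and $dy$. Write $y=u^2+v^2x$ with $u,v\in\ol k(C)$. Then $dy=v^2dx$, so $v$ is not constant. The function $v^2$ has at most $\deg\Omega^1_C=4$ poles, counted with multiplicity. Hence $v$ has degree $2$, and $C$ is hyperelliptic.

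The fiber of $\tau$ over $(A,\lambda)$ is therefore a $k$-scheme of finite type with a single geometric point. Since $k$ is perfect, this point is rational.
\end{proof}

\section{A pencil of isogenous threefolds}\label{sec:pencil}

\subsection{Definition of the pencil}

In this section and the next, $B$ is an absolutely simple abelian threefold over $k$, and $\mu$ is a polarization of $B$ with $\ker\mu\cong\alpha_p\times\alpha_p$. We follow Moret-Bailly's construction for surfaces \cite{MB}.

The group scheme $\ker\mu$ is the Frobenius kernel of the vector group $\Lie(\ker\mu)$. Let $P\cong\mathbb P^1_k$ be the variety of lines in $\Lie(\ker\mu)$. Regard the tautological line bundle $\mathcal L=\cO_P(-1)$ as a vector group over $P$. Its Frobenius kernel
\[
H=\ker\bigl(\mathrm{Fr}\colon\mathcal L\to\mathcal L^{\otimes p}\bigr)
\]
is a finite flat subgroup scheme of $(\ker\mu)_P$ of order $p$.

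\begin{defn}
We denote by $\cX=B_P/H$ the quotient abelian scheme over $P$, and by $\rho\colon B_P\to\cX$ the quotient map.
\end{defn}

All geometric fibers of $\cX$ are simple, and for $s\in P(k)$ the fiber $\cX_s$ is isogenous to $B$ over $k$.

\subsection{The polarization and the Hodge bundle}

\begin{lm}\label{pencil}
\begin{enumerate}
\item There is a principal polarization $\lambda$ of $\cX$ with $\mu=\rho^\vee\lambda\rho$.
\item The Hodge bundle of $\cX$ has degree $p-1$.
\end{enumerate}
\end{lm}

\begin{proof}
On a geometric fiber, a subgroup scheme of prime order of $\ker\mu$ is isotropic, so that $\mu$ descends to a polarization of the quotient \cite[\S23]{Mumford}. The descended polarization has degree $1$.

Over $P$, write $\mu=\mu'\rho$. By the fiberwise statement, $\mu'^\vee\colon B_P\to\cX^\vee$ kills the generic fiber of $H$. As $H$ is flat, it kills $H$. Hence $\mu'^\vee=\lambda\rho$ for some $\lambda\colon\cX\to\cX^\vee$, and
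\[
\mu=\mu^\vee=\rho^\vee\lambda\rho .
\]
On each geometric fiber $\lambda$ is the descended polarization. This proves (1).

Both $\rho$ and $\mathrm{Fr}$ are finite flat morphisms of smooth $P$-schemes, and $H\to P$ is the base change of either of them along the zero section. We compute the relative dualizing sheaf of $H\to P$ in these two ways and restrict it to the zero section. Since the Hodge bundle of $B_P$ is trivial, we obtain
\[
\det\Lie\cX\cong\mathcal L^{-1}\otimes\mathcal L^{\otimes p}=\cO_P(1-p),
\]
which is (2).
\end{proof}

\section{Serre's obstruction is not constant along the pencil}\label{sec:cover}

\subsection{The double cover}

The pair $(\cX,\lambda)$ defines a morphism $P\to\mathcal A_3$ over $k$. Put
\[
T=P\times_{\mathcal A_3}\mathcal M_3 .
\]
A point of $T(k)$ consists of a point $s\in P(k)$, a curve over $k$, and an isomorphism of its polarized Jacobian with $(\cX_s,\lambda_s)$. So we have to find a rational point of $T$.

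\begin{lm}
The morphism $T\to P$ is finite, flat and surjective.
\end{lm}

\begin{proof}
By Proposition~\ref{torelli} it is representable, separated, quasi-finite, flat and surjective. It remains to check the valuative criterion for properness.

Let $R$ be a discrete valuation ring with a morphism $\operatorname{Spec}R\to P$, and let $C$ be a curve over the fraction field whose polarized Jacobian is the generic fiber of $\cX_R$. After extending $R$, the curve $C$ has a stable model, and its relative Jacobian is $\cX_R$ \cite{DM}. The special fiber is thus of compact type. If it were singular, its Jacobian would be a non-trivial product. But all geometric fibers of $\cX$ are simple, so the model is smooth.
\end{proof}

\begin{thm}\label{cover}
The morphism $T\to P$ has degree $2$ and is generically \'etale. The curve $T$ is geometrically integral, of arithmetic genus $9p-10$.
\end{thm}

\begin{proof}
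We may work over $\ol k$. Let $D$ be the normalization of an irreducible component of $T_{\rm red}$. By flatness, $D$ maps onto $P$. It carries a smooth family of curves of genus $3$, whose Hodge bundle has positive degree by Lemma~\ref{pencil}. Theorem~\ref{szpiro} shows that $D\not\cong\mathbb P^1$. A purely inseparable cover of $\mathbb P^1$ is rational, so $D\to P$ has separable degree at least $2$.

On the other hand, the fibers of $T\to P$ have at most two points, and only one if the curve is hyperelliptic. Hence $T$ is irreducible, and its general point is a non-hyperelliptic curve. By Proposition~\ref{torelli}~(2), the morphism $T\to P$ is generically \'etale, of degree $2$. Being flat over $P$ and generically reduced, $T$ is reduced.

Let $Z\subset T$ be the subscheme defined by the zeroth Fitting ideal of $\Omega_{T/P}$. We compute its length in two ways. First, $\Omega_{T/P}$ is the pull-back of the cokernel of $m$, so $Z$ is the divisor of $\det m$. By Proposition~\ref{torelli}~(4) and Lemma~\ref{pencil},
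\begin{equation}\label{degZ}
\deg Z=9\cdot2\cdot(p-1).
\end{equation}

Second, view $\cO_T$ as a sheaf on $P$, and write $\cO_T/\cO_P\cong\cO_P(-d)$. Locally on $P$, the curve $T$ has an equation $z^2+uz+v=0$, and $Z$ is defined by $2z+u$. Up to sign, the norm of this element is the discriminant $u^2-4v$, which is a section of $\cO_P(2d)$. So $\deg Z=2d$, and $d=9(p-1)$. Since $\chi(\cO_T)=2-d$, the arithmetic genus is $d-1=9p-10$.
\end{proof}

\subsection{Rational points}

\begin{cor}\label{cor_points}
If $q\ge(18p-20)^2$, then $\cX_s$ is a Jacobian for some $s\in P(k)$. If $q\ge(18p-18)^2$, then some $\cX_s$ is the Jacobian of a smooth plane quartic.
\end{cor}

\begin{proof}
The normalization $D$ of $T$ is a smooth, projective, geometrically connected curve over $k$ of genus at most $9p-10$. The Weil bound gives
\[
\#D(k)\ge q+1-(18p-20)\sqrt q .
\]
Under the first assumption the right hand side is positive. Under the second it is at least $2\sqrt q+1>18(p-1)$. By \eqref{degZ}, the pull-back of $\det m$ to $D$ has at most $18(p-1)$ zeros, so some point of $D(k)$ gives a non-hyperelliptic curve.
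\end{proof}

This proves Theorem~\ref{thm2}.

\section{Threefolds of $p$-rank $0$}\label{sec:prk0}

\begin{prop}\label{lattices0}
Let $(A,\lambda)$ be a principally polarized threefold over $k$ with slopes $1/3$, $2/3$. Then $N$ contains
\begin{enumerate}
\item a self-dual Dieudonn\'e lattice with $a$-number at least $2$;
\item a Dieudonn\'e lattice of type $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $k$ is perfect, we have the slope decomposition $N=N_1\oplus N_2$, where $N_i$ has dimension $3$ and slope $i/3$. Both summands are totally isotropic, and the form puts them in duality. For a lattice $L\subset N_1$, write $L^*\subset N_2$ for its dual.

Let $L=M\cap N_1$. The commuting operators $F$ and $V$ are topologically nilpotent on $N$. Therefore $FL+VL\ne L$, and likewise for $L^*$. So the self-dual Dieudonn\'e lattice $L\oplus L^*$ has $a$-number at least $2$.

As $FL$ has colength $1$ in $L$, it also follows that $VL\subset FL$. The dual of the Dieudonn\'e lattice $FL\oplus L^*$ is $L\oplus(FL)^*$. The quotient is the direct sum of $L/FL$ and its dual. It has length $2$ and is killed by $F$ and $V$, which gives (2).
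\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0}]
By Proposition~\ref{howe}, $A$ is absolutely simple, and we may assume that it is principally polarized. If $p=2$, apply Lemma~\ref{char2} to the threefold defined by Proposition~\ref{lattices0}~(1). If \eqref{large} holds, apply Theorem~\ref{thm2} to the threefold defined by Proposition~\ref{lattices0}~(2).
\end{proof}

\section{Threefolds of $p$-rank $1$}\label{sec:prk1}

We now prove Theorem~\ref{thm1}. Let $A$ be simple of $p$-rank $1$. By Proposition~\ref{howe} it is absolutely simple, and we may assume that it has a principal polarization $\lambda$. Its Weil polynomial has exactly one $p$-adic unit root, and is therefore irreducible. So $\End^0(A)=K$, and the Rosati involution is complex conjugation. The statement of the theorem is symmetric in $\pi$ and $\ol\pi=q/\pi$, and we name them so that $\pi$ acts on $N$ as $F^n$.

There is an orthogonal decomposition $M=M_o\oplus M_s$, where $M_o$ is ordinary of rank $2$ and $M_s$ has rank $4$ and slope $1/2$. It corresponds to decompositions
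\[
K\otimes\Q_p=K_o\times K_s,\qquad K^+\otimes\Q_p=K_o^+\times K_s^+ .
\]
We put $N_s=M_s[1/p]$. The $a$-number of $A$ is $1$ or $2$.

\subsection{Isotropic vectors}

\begin{lm}\label{isotropic}
\begin{enumerate}
\item If there is $x\in M^+\smallsetminus M$ with $\langle x,Fx\rangle\in W$, then $N$ contains a lattice of type $\alpha$.
\item If $a(A)=1$, then such an $x$ exists.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Since $Fx$, $Vx$ and $px$ lie in $M$, the lattice $M'=M+Wx$ is a Dieudonn\'e lattice containing $M$ with colength $1$. Its dual
\[
L=\{y\in M;\ \langle x,y\rangle\in W\}
\]
has colength $2$ in $M'$. By the adjunction formula for $F$ and $V$, it contains $FM$ and $VM$. It contains $Fx$ by assumption, and it contains $Vx$ because $\langle x,Vx\rangle^\sigma=\langle Fx,x\rangle$. So $L$ is of type $\alpha$.

(2) Choose $x\in M_s^+\smallsetminus M_s$, and suppose that $\langle x,Fx\rangle\notin W$. Then $y=Vx\in M_s$ satisfies $\langle x,y\rangle\notin W$, and hence $y\notin FM_s+VM_s$. As $a(A)=1$, the element $y$ generates $M_s/pM_s$ under $F$ and $V$. But $F^2y=pFx\in pM_s$. So the image of $F$ on $M_s/pM_s$ is spanned by $Fy$. This is a contradiction, since that image has dimension $2$.
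\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}~(1)]
If $a(A)=2$, apply Lemma~\ref{char2}. If $a(A)=1$, apply Lemma~\ref{isotropic} and Theorem~\ref{thm2}.
\end{proof}

\subsection{Fields of even degree}

\begin{proof}[Proof of Theorem~\ref{thm1}~(3)]
One conjugate of $\pi+\ol\pi$ is a $p$-adic unit, and the other two are divisible by $\sqrt q$. Hence
\[
g(t)=a_1t^2+(a_2/\sqrt q)\,t+a_3/q
\]
has integer coefficients. By Theorem~\ref{thm2}, it is enough to find a vector as in Lemma~\ref{isotropic}~(1). By part (2) of that lemma we may assume that $a(A)=2$.

Then $FM_s=VM_s$ and $F^2M_s=pM_s$, so $u=\pi/\sqrt q$ is an automorphism of $M_s$. It commutes with $F$ and preserves the alternating form. On the $2$-dimensional $k$-vector space $Q=M_s^+/M_s=F^{-1}M_s/M_s$, consider the pairing
\[
h(x,y)=p\langle x,Fy\rangle\bmod p .
\]
It is linear in $x$, $\sigma$-linear in $y$, and invariant under $u$. It is non-degenerate, because $FM_s^+=M_s$ is self-dual. Consequently the set of eigenvalues of $u$ on $Q$ is stable under $c\mapsto c^{-p}$. There are at most two eigenvalues, so they lie in $\F_{p^2}\subset k$.

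Let $x\in Q$ be an eigenvector, with eigenvalue $c$. On $M_s$ we have
\[
\sqrt q\,(u+u^{-1})^3+g(u+u^{-1})=0,
\]
so $c+c^{-1}$ is a root of $g$ modulo $p$. If $c^{p+1}=1$, then this root equals $c+c^p$ and lies in $\F_p$, contrary to the hypothesis. Thus $c^{p+1}\neq1$. Since $h(x,x)=c^{p+1}h(x,x)$, we obtain $h(x,x)=0$.
\end{proof}

\subsection{Fields of odd degree}\label{sub:odd}

Assume now that $n$ is odd. In view of part (1) of the theorem, we may also assume that $p$ is odd. Here we change the polarization, first locally at $p$ and then globally.

We use the following remark twice. Let $\ell$ be any prime, let $E^+$ be a finite \'etale $\Q_\ell$-algebra, and let $E$ be a quadratic \'etale $E^+$-algebra. The non-degenerate alternating forms on $E$ for which the adjoint of $a\in E$ is $\ol a$ are the forms
\[
\psi_\delta(x,y)=\Tr_{E/\Q_\ell}(\delta x\ol y),\qquad \delta\in E^\times,\quad\ol\delta=-\delta .
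\]
Any two such elements $\delta$ differ by a factor in $(E^+)^\times$. Writing $\cO_E=\cO_{E^+}[z]$, we see that the different of $E/\Q_\ell$ is $z-\ol z$ times the different of $E^+/\Q_\ell$. Hence there is a $\delta_0$ such that $\cO_E$ is self-dual for $\psi_{\delta_0}$.

\begin{lm}\label{local}
There is $\beta_s\in(K_s^+)^\times$ such that $N_s$ contains a lattice of type $\alpha$ for the form $\langle\beta_sx,y\rangle$.
\end{lm}

\begin{proof}
Let $\cO$ be the maximal order of $K_s$. Put
\[
\Pi=\pi/p^{(n-1)/2}\in K_s,\qquad\gamma=\Pi/\ol\Pi .
\]
Then $\Pi\ol\Pi=p$, the element $\Pi$ has valuation $1/2$ at every place of $K_s$ (where $p$ has valuation $1$), and $\gamma\in\cO^\times$.

The $\sigma$-linear operator $\Phi=\Pi^{-1}F$ on $N_s$ has slope $0$, commutes with $K_s$, and satisfies $\langle\Phi x,\Phi y\rangle=\langle x,y\rangle^\sigma$. Let $U$ be its space of fixed vectors in $N_s\otimes_WW(\ol k)$. It is a $4$-dimensional $\Q_p$-vector space on which $K_s$ acts faithfully, so we can identify it with $K_s$. The form restricts to some $\psi_\delta$ on $U$, and the choice of $\beta_s$ allows us to prescribe $\delta$.

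We have $F=\Pi\Phi$ and $V=\ol\Pi\Phi^{-1}$, and the descent datum $1\otimes\sigma^n$ acts on $U$ as $\Pi^n/\pi=\gamma^{(n-1)/2}$. So every $\Z_p$-lattice $\Lambda\subset U$ which is stable under $\Pi$ and $\gamma^{\pm1}$ defines a Dieudonn\'e lattice in $N_s$. It is of type $\alpha$ if $\Lambda$ has colength $2$ in $\Lambda^\vee$ and $\Pi\Lambda^\vee\subset\Lambda$.

\emph{First case: $K_s^+$ is a ramified quadratic extension of $\Q_p$.} Let $\varpi$ be a uniformizer of $K_s^+$, so that $\varpi\cO=\Pi\cO$. For $\delta=\varpi\delta_0$ we get $\cO^\vee=\Pi^{-1}\cO$, and we can take $\Lambda=\cO$.

\emph{Second case: $K_s^+$ is an unramified extension of $\Q_p$, or is $\Q_p\times\Q_p$.} Then $K_s/K_s^+$ is ramified at every place, with uniformizer $\Pi$. So $\cO=\cO_{K_s^+}[\Pi]$, and the different of $K_s/\Q_p$ is generated by $\Pi-\ol\Pi$. Moreover $\Pi+\ol\Pi$ is divisible by $p$, whence $\gamma\equiv-1\bmod\Pi$.

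Choose a unit $\varepsilon\in\cO_{K_s^+}$ of trace $0$ over $\Q_p$, and let $\delta=\varepsilon/(\Pi-\ol\Pi)$. Then $\cO$ is self-dual, and
\[
\psi_\delta(1,\Pi^{-1})=p^{-1}\Tr_{K_s^+/\Q_p}(\varepsilon)=0 .
\]
The lattice $\Lambda'=\cO+\Z_p\Pi^{-1}$ contains $\cO$ with colength $1$, and is stable under $\Pi$ and $\gamma^{\pm1}$. Both $\Pi\Lambda'$ and $\ol\Pi\Lambda'$ lie in $\cO$. Together with the displayed equation, this gives $\psi_\delta(\Pi\Lambda',\Lambda')\subset\Z_p$. So we can take $\Lambda=(\Lambda')^\vee$.
\end{proof}

In the global step, the ramified prime removes a class field theoretic obstruction, as it does in Howe's work on principal polarizations \cite{Howe}.

\begin{proof}[Proof of Theorem~\ref{thm1}~(2)]
Let $v$ be a finite place of $K^+$ above a prime $\ell\ne p$. The $v$-part of $V_\ell A$ is free of rank $1$ over $K_v=K\otimes_{K^+}K_v^+$. After choosing a generator, the Weil pairing of $\lambda$ becomes $\psi_{b_v\delta_0}$ for some $b_v\in(K_v^+)^\times$. For almost all $\ell$, the self-dual lattice $T_\ell A$ is stable under $\cO_K$. So we can arrange that $b_v$ is a unit for almost all $v$.

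For $\beta\in(K^+)^\times$, a fractional ideal $\mathfrak a$ of $K_v$ is self-dual for the pairing of $\lambda\beta$ if and only if $\beta b_v\mathfrak a\ol{\mathfrak a}=\cO_{K_v}$. Such an ideal exists if $v$ is split or ramified in $K$, and also if $\beta b_v$ is a unit.

Let $\mathfrak r\nmid p$ be a finite place of $K^+$ which ramifies in $K$. Let $S$ be a finite set of finite places containing those above $p$, the ramified ones, and those where $b_v$ is not a unit. By weak approximation, there is a totally positive $\beta_0\in K^+$ such that
\begin{enumerate}
\item[(a)] $\beta_0$ is as close as we wish to $(1,\beta_s)\in K_o^+\times K_s^+$;
\item[(b)] $\beta_0b_v$ is a unit for all $v\in S$ with $v\nmid p$ and $v\ne\mathfrak r$;
\item[(c)] the product of the norm residue symbols $(\beta_0,K/K^+)_v$, $v\in S$, is $1$.
\end{enumerate}
Condition (c) can be met because the symbol at $\mathfrak r$ is not constrained by (a) and (b).

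Every ray class contains a prime outside $S$. We can therefore find a totally positive $\beta\in K^+$, as close as we wish to $\beta_0$ at the places in $S$, whose divisor outside $S$ is a single prime $\mathfrak l$. It still satisfies (a)--(c). By the product formula, $(\beta,K/K^+)_{\mathfrak l}=1$. As $\mathfrak l$ is unramified and $\beta$ is a uniformizer there, $\mathfrak l$ splits in $K$.

It follows that for every $\ell\ne p$ there is an $\cO_K$-stable lattice $L_\ell\subset V_\ell A$ which is self-dual for $\lambda\beta$. It is Galois stable, and we can take $L_\ell=T_\ell A$ for almost all $\ell$. By (a), the direct sum of $M_o$ and the lattice of Lemma~\ref{local} is of type $\alpha$ for $\lambda\beta$. By Subsection~\ref{sub:isog}, these lattices define a threefold isogenous to $A$ with a polarization whose kernel is $\alpha_p\times\alpha_p$. We conclude by Theorem~\ref{thm2}.
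\end{proof}

\end{document}
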